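\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\ma}{\mathcal}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\NE}{\overline{\operatorname{NE}}}

\title[Cubic fourfolds and symmetric squares of del Pezzo surfaces]{The blow-up of the cubic fourfold along planes smooths the symmetric square of a del Pezzo surface}
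\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Secci: for a general smooth cubic fourfold with $m\leq 8$ pairwise incident planes, the blow-up $Z_m$ along the planes is Fano, has no small contractions, and has the same cones as a del Pezzo surface $S$ of degree $9-m$.
When the cubic specialises to the secant variety of the Veronese surface, $Z_m$ specialises to the symmetric square of $S$, and the theorem follows by lifting finitely many sections. A Bertini argument provides the smooth cubics, with no computer calculation.

Lastly, we show that the explicit generality conditions proposed by Secci are sufficient if and only if $m\leq5$.
\end{abstract}

\maketitle

\section{Introduction}
A smooth complex Fano fourfold of Picard rank $\rho>9$ is a product of surfaces, by a theorem of Casagrande \cite[Theorem 1.1]{Cas25}, and few other examples are known with $\rho\geq7$.
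She also proved that a Fano fourfold with $\rho\geq7$ which is not a product of surfaces, and has no small elementary contractions, arises from a cubic fourfold by blowing up $\rho-1$ pairwise incident planes \cite[Theorem 1.2]{Cas25}.
She asked whether such blow-ups can really be Fano \cite[Question 11.6]{Cas25}, and Secci gave a positive answer. The purpose of this paper is to give a simpler proof of his result.

\begin{thm}[{\cite[Theorem 1.1]{Sec26}}]\label{main:fano}
Let $1\leq m\leq8$. There exist smooth cubic fourfolds $Z\subset\pr^5$ containing planes $\Pi_1,\dots,\Pi_m$ such that any two meet in exactly one point and no three have a common point.
For a general such $Z$, the blow-up $Z_m$ of $Z$ along $\Pi_1\cup\dots\cup\Pi_m$ is a smooth Fano fourfold of Picard rank $m+1$, and none of its contractions is small.
\end{thm}

As in \cite{Sec26}, \emph{general} refers to a non-empty Zariski open subset of the parameter space, and density is not asserted. One may take either the space of tuples $(Z;\Pi_1,\dots,\Pi_m)$ or its image in $|\ol_{\pr^5}(3)|$; see Remark \ref{parameter}.

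The same argument describes the birational geometry of $Z_m$.

\begin{thm}[{\cite[Theorem 1.2]{Sec26}}]\label{main:cone}
Let $Z_m$ be as in Theorem \ref{main:fano}, and let $S$ be the blow-up of $\pr^2$ at $m$ points in general position. There is an isomorphism $\Pic(S)\to\Pic(Z_m)$ which identifies:
\begin{enumerate}[i.]
\item the nef cones, hence also the Mori cones and the sets of contractions;
\item the pseudo-effective cones and their Mori chambers.
\end{enumerate}
\end{thm}

Our proof rests on the following fact, which explains why $Z_m$ resembles $S$.

\begin{thm}\label{main:sym}
For every $S$ as above, there is a flat projective family over an irreducible base with one fibre isomorphic to the symmetric square $S^{(2)}$, and with general fibre a fourfold $Z_m$ as in Theorem \ref{main:fano}.
\end{thm}

Finally, \cite[Theorem 4.13]{Sec26} asserts that three explicit conditions $(\star)$, recalled in Section \ref{sec:star}, suffice for $Z_m$ to be Fano. This refinement needs a correction.

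\begin{proposition}\label{main:star}
If $m\leq5$, the conclusions of Theorems \ref{main:fano} and \ref{main:cone} hold whenever $Z$ is smooth and $(\star)$ holds. For each $m\in\{6,7,8\}$ there is a smooth cubic fourfold with $m$ planes satisfying $(\star)$ such that $Z_m$ is not Fano.
\end{proposition}

\subsection{Strategy of the proof and structure of the paper}
Section \ref{sec:pre} collects standard facts. In Section \ref{sec:setup} we put the blow-ups in a flat family, allowing the cubic to be singular. We then reduce Theorems \ref{main:fano} and \ref{main:cone} to the nefness or effectivity of finitely many divisor classes.

In Section \ref{sec:sym} we consider the secant cubic of the Veronese surface, which is $(\pr^2)^{(2)}$. The pairs containing a given point of $\pr^2$ form a plane, and blowing up $m$ such planes gives $S^{(2)}$. There the required sections come from $S$, and they lift to the nearby fibres.
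In Section \ref{sec:existence} we find smooth cubics through the same planes and conclude. Section \ref{sec:star} contains the proof of Proposition \ref{main:star} and is not needed for the three theorems.

\subsection{Related results}
The argument in \cite{Sec26} starts from the cases $m\leq2$ of \cite{Cas25}, treats $m=3$ by projective geometry, and then constructs Cremona-like transformations in order to use the Weyl group of $S$. Existence is obtained there by the Horace method and a Macaulay2 computation. We use none of these steps.

We do borrow from \cite{Sec26} the identification of the Picard groups and the choice of planes tangent to the Veronese surface. The secant cubic appears in \cite[Example 5.3]{Sec26}, where it is set aside because it is singular, and the ninth plane of Section \ref{sec:existence} appears in \cite[Proposition 6.1]{Sec26}.

Degenerations to the secant cubic are familiar from the moduli theory of cubic fourfolds \cite{Has00,Laz09}, and cubics through ten pairwise incident planes are studied in \cite{DM19}. For a smooth ambient variety, the local description in Lemma \ref{family} is known; see \cite[Lemma 2.10]{Cas25}, \cite[Lemma 2.1]{Sec26} and \cite[\S2]{Mas26}. The last paper also settles, by other methods, the analogous questions for $\pr^4$ and for the quadric fourfold.

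\section{Preliminaries}\label{sec:pre}
\subsection{Notations}
We work over $\C$, and $\pr(V)$ is the space of lines in $V$. We write line bundles additively when convenient.

A contraction is a morphism with connected fibres onto a normal projective variety. It is \emph{small} if it is birational, is not an isomorphism, and contracts no divisor.
On a smooth Fano variety the Mori cone is spanned by finitely many curves, nef divisors are semiample, and contractions correspond bijectively to faces of the nef cone \cite[Theorems 3.3 and 3.7]{KM98}.
Two big $\Q$-divisors are \emph{Mori equivalent} if their section rings define the same rational map. The \emph{Mori chambers} are the closures of the equivalence classes with non-empty interior \cite{HK00}.

\subsection{Del Pezzo surfaces}\label{dP}
We refer to \cite[Chapter 8]{Dol12}. Throughout, $S$ is the blow-up of $\pr^2$ at $m\leq8$ points $q_1,\dots,q_m$ in general position, $l$ is the class of a line, and $e_1,\dots,e_m$ are the exceptional curves. Thus $-K_S=3l-\sum e_i$ is ample.

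We fix irreducible curves $C_1,\dots,C_r$ spanning the extremal rays of $\Eff(S)=\NE(S)$, and basepoint free divisors $A_1,\dots,A_s$ spanning the dual cone $\Nef(S)$. Every $(-1)$-curve is one of the $C_j$, and by adjunction every other irreducible curve is nef. We have
\begin{equation}\label{vanishing}
H^1(S,C_j)=H^1(S,A_k)=0\quad\text{for all }j,k.
\end{equation}
For nef divisors this is Kodaira vanishing. For a $(-1)$-curve $C$ it follows from $0\to\ol_S\to\ol_S(C)\to\ol_{\pr^1}(-1)\to0$.

\begin{lemma}\label{pencil}
There is a pencil of plane cubics whose base scheme consists of nine distinct reduced points, among which are $q_1,\dots,q_m$.
\end{lemma}
\begin{proof}
Adding general points, we may assume $m=8$. Then $|-K_S|$ is a pencil with one base point, and its members are integral because $-K_S$ is ample of degree $1$.
Suppose that the base point lies on $e_i$. Since $-K_S\cdot e_i=1$, the member through a second point of $e_i$ contains $e_i$, so it equals $e_i$, which is absurd. Hence the corresponding pencil of cubics has exactly nine base points, and they are reduced by B\'ezout's theorem.
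\end{proof}

\subsection{Lifting sections}
\begin{lemma}\label{lift}
Let $\ma X\to T$ be a flat projective morphism of quasi-projective schemes, $\ma L$ a line bundle on $\ma X$, and $o\in T$ a point with $H^1(X_o,\ma L_o)=0$.
If $\ma L_o$ is globally generated (resp.\ has a section which is non-zero at some point), then the same holds for $\ma L_t$ for all $t$ in a Zariski neighbourhood of $o$.
\end{lemma}
\begin{proof}
By cohomology and base change \cite[III, Theorem 12.11]{Har77}, after shrinking $T$ every section of $\ma L_o$ extends to $\ma X$. The base locus of $\ma L$ has closed image in $T$ by properness, and its complement has open image by flatness. These give the two assertions.
\end{proof}

\section{Setup and a criterion}\label{sec:setup}
\begin{setup}\label{setup}
Let $T\subset|\ol_{\pr^5}(3)|\times\Gr(3,6)^m$ be the reduced, locally closed subscheme of tuples $t=(Z;\Pi_1,\dots,\Pi_m)$ such that:
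\begin{itemize}
\item $Z$ is an integral cubic containing the planes $\Pi_1,\dots,\Pi_m$;
\item $\Pi_i\cap\Pi_j$ is a point $p_{ij}$ for $i\neq j$, and no three planes have a common point;
\item $Z$ is smooth at every $p_{ij}$ and at the general point of every $\Pi_i$.
\end{itemize}
Let $T^{\rm sm}\subset T$ be the open subset where $Z$ is smooth. For $t\in T$ set
$$\sigma\colon X_t:=\Bl_{\Pi_1}Z\times_Z\dots\times_Z\Bl_{\Pi_m}Z\longrightarrow Z.$$
Let $H:=\sigma^*\ol_Z(1)$, let $E_i$ be the pullback of the exceptional divisor of $\Bl_{\Pi_i}Z$, and define
$$\alpha_t\colon\Pic(S)\to\Pic(X_t),\qquad l\mapsto H,\quad e_i\mapsto E_i.$$
\end{setup}

\subsection{The family of blow-ups}
\begin{lemma}\label{family}
The $X_t$ are the fibres of a flat projective morphism $\ma X\to T$, and for each $D\in\Pic(S)$ the $\alpha_t(D)$ are the restrictions of a line bundle on $\ma X$.

Each $X_t$ is a local complete intersection of pure dimension $4$. Over the smooth locus of $Z$ it is smooth, and it coincides both with the blow-up along $\bigcup\Pi_i$ and with the successive blow-up along the strict transforms of the planes.
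\end{lemma}
\begin{proof}
Let $\ma P_i\subset\ma Z\subset\pr^5\times T$ be the universal planes and cubic. The blow-up of $\pr^5\times T$ along $\ma P_i$ is smooth over $T$, with fibres $\Bl_{\Pi_i}\pr^5$. In it, let $\ma Y_i$ be the total transform of $\ma Z$ minus the exceptional divisor.
Every $Z$ has multiplicity one along $\Pi_i$, so the Cartier divisor $\ma Y_i$ cuts on every fibre the strict transform $\Bl_{\Pi_i}Z$. In particular $\ma Y_i$ is flat over $T$.

Set $\ma X:=\ma Y_1\times_{\ma Z}\dots\times_{\ma Z}\ma Y_m$. The line bundles are obtained by pullback, and the remaining assertions are local on $\ma Z$. Near a point lying on at most one $\ma P_i$, at most one factor is non-trivial, and they are clear.

Near a point of $\ma P_i\cap\ma P_j$, the morphism $\ma Z\to T$ is smooth and the two planes are transverse in its fibres. Local equations $u_1,u_2$ of $\ma P_i$ and $u_3,u_4$ of $\ma P_j$ in $\ma Z$ therefore define an \'etale map to $\af^2\times\af^2\times T$, and $\ma X$ is the pullback of
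$$\Bl_0\af^2\times\Bl_0\af^2\times T.$$
This is smooth over $T$. Its fibres are the successive blow-up of the two coordinate planes, that is, the blow-up of the ideal $(u_1,u_2)\cdot(u_3,u_4)=(u_1,u_2)\cap(u_3,u_4)$.
\end{proof}

For the rest of this section we fix $t\in T^{\rm sm}$ and write $X:=X_t$, $\alpha:=\alpha_t$. By Lemma \ref{family}, $X$ is the smooth fourfold $Z_m$, the map $\alpha$ is an isomorphism, and
\begin{equation}\label{anticanonical}
-K_X=3H-E_1-\dots-E_m=\alpha(-K_S).
\end{equation}
We extend $\alpha$ linearly to real classes.

\begin{lemma}\label{quartic}
For all classes $A,D$ on $S$ we have $\alpha(A)^3\cdot\alpha(D)=3\,(A^2)\,(A\cdot D)$.
\end{lemma}
\begin{proof}
We have $H^4=3$, $H^3E_i=0$ and $H^2E_i^2=-1$. The projection from $\Pi_i$ is a morphism $X\to\pr^2$ given by $H-E_i$, so $(H-E_i)^3=0$. Multiplying by $H$ and by $E_i$ gives $HE_i^3=0$ and $E_i^4=3$.

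On $E_i\cap E_j=\sigma^{-1}(p_{ij})\cong\pr^1\times\pr^1$, the classes $-E_i,-E_j$ restrict to the two rulings, while $H$ and the other $E_k$ are trivial. So the only non-zero quartic monomial divisible by $E_iE_j$ is $E_i^2E_j^2=1$. Altogether
$$\Bigl(aH-\sum b_iE_i\Bigr)^4=3\Bigl(a^2-\sum b_i^2\Bigr)^2,$$
that is, $\alpha(A)^4=3(A^2)^2$. Now differentiate in the direction $D$.
\end{proof}

\subsection{The criterion}
Consider the following condition on $t\in T^{\rm sm}$:
\begin{equation}\tag{C}\label{C}
\alpha(A_1),\dots,\alpha(A_s)\text{ are nef, and }\alpha(C_1),\dots,\alpha(C_r)\text{ are effective.}
\end{equation}

\begin{proposition}\label{criterion}
If \eqref{C} holds, then $X$ is Fano, it has no small contractions, and $\alpha$ has the properties stated in Theorem \ref{main:cone}.
\end{proposition}
\begin{proof}
We have $\alpha(\Nef(S))\subseteq\Nef(X)$. Passing to interiors, $\alpha$ sends ample classes to ample classes, so $X$ is Fano by \eqref{anticanonical}.

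Choose $B_j\in|\alpha(C_j)|$; these are non-zero effective divisors. If $A$ lies on the boundary of $\Nef(S)$, then $A\cdot C_j=0$ for some $j$, and Lemma \ref{quartic} gives
\begin{equation}\label{contracted}
\alpha(A)^3\cdot B_j=0.
\end{equation}
Thus $\alpha(A)$ is not ample. So $\alpha$ maps the boundary of $\Nef(S)$ into the boundary of $\Nef(X)$, and by convexity $\alpha(\Nef(S))=\Nef(X)$. This is Theorem \ref{main:cone}\emph{i.}

Let $\varphi\colon X\to Y$ be a birational contraction which is not an isomorphism. The pullback of an ample divisor on $Y$ is nef and not ample, so it equals $\alpha(A)$ with $A$ on the boundary of $\Nef(S)$. By \eqref{contracted}, $\varphi$ contracts every component of some $B_j$. Hence $\varphi$ is not small.

It remains to prove Theorem \ref{main:cone}\emph{ii.} By \eqref{C} we have $\alpha(\Eff(S))\subseteq\Eff(X)$. Conversely, if $\alpha(D)$ is pseudo-effective, Lemma \ref{quartic} gives $A\cdot D\geq0$ for all ample $A$, so $D\in\Eff(S)$.

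Finally, let $D=P+N$ be the Zariski decomposition of a big $\Q$-divisor on $S$. Here $P$ is nef and big, and $N$ is a non-negative combination of $(-1)$-curves $C_j$ orthogonal to $P$. The contraction defined by $\alpha(P)$ is birational, and the corresponding $B_j$ are exceptional for it by \eqref{contracted}. Therefore $H^0(X,k\alpha(D))=H^0(X,k\alpha(P))$ for all sufficiently divisible $k>0$.
So the maps defined by $D$ and $\alpha(D)$ are the contractions defined by $P$ and $\alpha(P)$, respectively. By \emph{i.}, two big classes on $S$ are Mori equivalent if and only if their images are.
\end{proof}

\section{The blow-up of the secant cubic along planes}\label{sec:sym}
In this section we find a point $o\in T$ with $X_o\cong S^{(2)}$, and deduce that \eqref{C} holds near $o$.

Write $\pr^2=\pr(V)$ and $\pr^5=\pr(\Sym^2V)$, and consider the multiplication map
$$\mu\colon\pr^2\times\pr^2\to\pr^5,\qquad(x,y)\mapsto xy.$$
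Its image is the integral cubic $\Sigma=\{\det=0\}$ of tensors of rank at most $2$, whose singular locus is the Veronese surface $\ma V=\{x^2\}$. In particular $\Sigma$ is normal. The fibres of $\mu$ are the orbits of the involution $(x,y)\mapsto(y,x)$. Hence $\Sigma\cong(\pr^2)^{(2)}$ by Zariski's main theorem, and $\mu\colon\pr^2\times\pr^2\to\Sigma$ is \'etale off the diagonal.

For $q\in\pr^2$, the plane $\Pi_q:=\{qy\mid y\in\pr^2\}\subset\Sigma$ meets $\ma V$ only at $q^2$. For $q'\neq q$ it meets $\Pi_{q'}$ only at $qq'\notin\ma V$. Therefore
$$o:=(\Sigma;\Pi_{q_1},\dots,\Pi_{q_m})\in T.$$
The plane $\Pi_q$ corresponds to the kernel of $\Sym^2V\to\Sym^2(V/q)$. So its three linear equations pull back under $\mu$ to the three coordinates of
\begin{equation}\label{equations}
\bar x\,\bar y\in\Sym^2(V/q),
\end{equation}
where the bar denotes the class of a vector in $V/q$.

\begin{proposition}\label{special}
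There is an isomorphism $X_o\cong S^{(2)}$ such that the quotient map $\pi\colon S\times S\to X_o$ satisfies $\pi^*\alpha_o(D)\cong\ol_S(D)\boxtimes\ol_S(D)$ for all $D\in\Pic(S)$.
\end{proposition}
\begin{proof}
Take $q=q_i$ in \eqref{equations}. Locally on $S$ we have $\bar x=\varepsilon(x)\xi(x)$, where $\varepsilon$ is an equation of $e_i$ and $\xi$ is a nowhere vanishing function with values in $V/q_i$. Then
$$\bar x\,\bar y=\varepsilon(x)\varepsilon(y)\cdot\xi(x)\xi(y),$$
and $\xi(x)\xi(y)\in\Sym^2(V/q_i)$ never vanishes. So the scheme-theoretic preimage of $\Pi_{q_i}$ in $S\times S$ is the Cartier divisor $e_i\times S+S\times e_i$.
By the universal property of blow-ups, $S\times S\to\Sigma$ lifts uniquely to a morphism $\pi\colon S\times S\to X_o$, and the formula for $\pi^*\alpha_o(D)$ holds. The morphism $\pi$ is symmetric by uniqueness, and it is finite because $\pi^*\alpha_o(-K_S)$ is ample.

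By Lemma \ref{family}, $X_o$ is a local complete intersection of pure dimension $4$, and $\sigma^{-1}(\Sigma\setminus\ma V)$ is smooth and irreducible. Moreover $\sigma^{-1}(\ma V)$ has dimension $2$: the only non-trivial fibres over $\ma V$ lie over the points $q_i^2$, and each is contained in a $\pr^2$. Thus $X_o$ is irreducible, and it is normal by Serre's criterion.
The induced morphism $S^{(2)}\to X_o$ is finite, and it is birational because both sides map birationally to $\Sigma$. Hence it is an isomorphism.
\end{proof}

\begin{corollary}\label{open}
There is a Zariski neighbourhood $U\subset T$ of $o$ such that \eqref{C} holds for all $t\in U\cap T^{\rm sm}$.
\end{corollary}
\begin{proof}
The cohomology of $\alpha_o(D)$ is the invariant part of the cohomology of $\pi^*\alpha_o(D)$. The involution acts on this line bundle by exchanging the factors of $\ol_S(D)\boxtimes\ol_S(D)$, since the two actions differ by a constant and both are trivial over the diagonal. If $H^1(S,D)=0$, the K\"unneth formula therefore gives
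$$H^1(X_o,\alpha_o(D))=0,\qquad H^0(X_o,\alpha_o(D))=\Sym^2H^0(S,D).$$
By \eqref{vanishing}, this applies to all $C_j$ and $A_k$.

A section $f$ of $D$ gives the section $f(x)f(y)$ of $\alpha_o(D)$. Thus $\alpha_o(C_j)$ has a non-zero section. Also $\alpha_o(A_k)$ is globally generated, because a general section of $A_k$ vanishes at neither of two given points. We conclude by applying Lemma \ref{lift} to these finitely many line bundles.
\end{proof}

\section{Existence and proof of the main results}\label{sec:existence}
It remains to show that $U$ contains a smooth cubic.

\begin{proposition}\label{smooth}
There is a linear system of cubics through $\Pi_{q_1},\dots,\Pi_{q_m}$ which contains $\Sigma$ and whose general member is smooth.
\end{proposition}
\begin{proof}
Let $W$ be the two-dimensional space of cubic forms on $\pr^2$ given by Lemma \ref{pencil}, with base points $q_1,\dots,q_9$.
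The map $\mu^*$ sends the $56$-dimensional space of cubic forms on $\pr^5$ to the $55$-dimensional space of symmetric forms of bidegree $(3,3)$. Its kernel is spanned by $\det$, so it is surjective. Let $\Lambda$ be the preimage of
$$\Sym^2W=\langle f(x)f(y)\mid f\in W\rangle.$$
Since $\det\in\Lambda$, the base points of $\Lambda$ are the points $xy\in\Sigma$ with $f(x)f(y)=0$ for all $f\in W$. This means that $x$ or $y$ is a base point of $W$. So the base locus is $\Pi_{q_1}\cup\dots\cup\Pi_{q_9}$, and by Bertini's theorem we only need to check smoothness at the points $p=q_iy$.

\emph{First case: $y\notin\{q_1,\dots,q_9\}$.}
Choose a basis $f,g$ of $W$ with $f(y)\neq0$ and $g(y)=0$, and let $F_1,F_2\in\Lambda$ be lifts of $f\otimes f$ and $f\otimes g+g\otimes f$. At $(q_i,y)$ the differentials of $\mu^*F_1$ and $\mu^*F_2$ are $f(y)\,df_{q_i}$ and $f(y)\,dg_{q_i}$. They are independent, because $q_i$ is a reduced base point.
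On the other hand, $d(\det)_p$ is non-zero and pulls back to zero. So $F_1,F_2,\det$ have independent differentials at $p$, and being singular at $p$ imposes at least three conditions on $\Lambda$. Since $p$ varies in dimension two, a general member is smooth at all such points.

\emph{Second case: $y\in\{q_1,\dots,q_9\}$.}
There are finitely many such points $p$, so it suffices to find for each of them one member which is smooth there. If $y\neq q_i$, take $\Sigma$.
If $p=q_i^2$, take $F\in\Lambda$ with $\mu^*F=f(x)f(y)$ and $0\neq f\in W$. Write $F=\sum_{k=1}^3\lambda_kQ_k$, where the $\lambda_k$ are the linear equations of $\Pi_{q_i}$. By \eqref{equations}, each $\mu^*\lambda_k$ vanishes to order $2$ at $(q_i,q_i)$. If $F$ were singular at $p$, all the $Q_k$ would vanish at $p$, and $\mu^*F$ would vanish to order at least $3$. But $f$ is smooth at $q_i$, so $f(x)f(y)$ vanishes to order exactly $2$.
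\end{proof}

\begin{proof}[Proof of Theorems \ref{main:fano}, \ref{main:cone} and \ref{main:sym}]
Let $U$ be as in Corollary \ref{open}. The cubics $Z\in\pr(\Lambda)$ with $(Z;\Pi_{q_1},\dots,\Pi_{q_m})\in U$ form an open subset $\Omega\subset\pr(\Lambda)$ containing $\Sigma$. By Proposition \ref{smooth}, the general member of $\Omega$ is smooth.
So the open subset $U\cap T^{\rm sm}$ of $T^{\rm sm}$ is non-empty, and Proposition \ref{criterion} applies to each of its points. This proves Theorems \ref{main:fano} and \ref{main:cone}; note that in the basis $l,e_1,\dots,e_m$ the cones and chambers of $S$ depend only on $m$.
By Proposition \ref{special}, the restriction of $\ma X$ to $\Omega$ is the family required in Theorem \ref{main:sym}.
\end{proof}

\begin{remark}\label{parameter}
Let $\ma C\subset|\ol_{\pr^5}(3)|$ be the image of $T^{\rm sm}$. We check that the image of $U\cap T^{\rm sm}$ contains a non-empty open subset of $\ma C$. Both sets are constructible, so it suffices to show that they have the same dimension.

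Containing $m$ planes imposes $10m$ equations on $|\ol_{\pr^5}(3)|\times\Gr(3,6)^m$. Near a point of $T^{\rm sm}$ the incidences are then automatic, because $\Pi_i\cdot\Pi_j=1$ in $Z$. Hence $\dim(U\cap T^{\rm sm})\geq55+9m-10m=55-m$. The same bound holds for its image, since a smooth cubic fourfold contains finitely many planes \cite{DIO21}.

Conversely, the square of the hyperplane class and the classes of the $\Pi_i$ are independent in $H^4(Z,\Q)$: their Gram matrix has $3$ on the diagonal and $1$ elsewhere. By the local Torelli theorem, the local period map of smooth cubics is a submersion to the $20$-dimensional smooth quadric in $\pr(H^4_{\rm prim}(Z,\C))$; see \cite[\S2]{Has00}. Periods of points of $\ma C$ are orthogonal to $m$ independent rational primitive classes, so they lie on countably many linear sections of codimension $m$. Thus $\dim\ma C\leq55-m$.
\end{remark}

\section{Explicit generality conditions}\label{sec:star}
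In this section we prove Proposition \ref{main:star}. For $t\in T^{\rm sm}$, the conditions $(\star)$ of \cite[\S3.3]{Sec26} are the following; they are empty for $m\leq2$.
\begin{enumerate}
\item[\textbf{G0.}] Any three of the planes span $\pr^5$.
\item[\textbf{G1.}] On each $\Pi_i$, the $m-1$ points $p_{ij}$ are in general position.
\item[\textbf{G2.}] No plane $\langle p_{ij},p_{ik},p_{jk}\rangle$ lies in $Z$.
\end{enumerate}

\subsection{At most five planes}
Assume that $m\leq5$ and that $(\star)$ holds. We verify \eqref{C}, so that Proposition \ref{criterion} applies. Let $D_{ij}$ be the hyperplane spanned by $\Pi_i$ and $\Pi_j$, and consider the effective divisor $H_{ij}:=\sigma^*D_{ij}-E_i-E_j$.

\begin{lemma}\label{triples}
For distinct indices, $H_{ij}\cap H_{ik}\cap H_{jk}=\emptyset$ and $H_{ij}\cap H_{ik}\cap H_{in}=\emptyset$.
\end{lemma}
\begin{proof}
For the first claim, take $\{i,j,k\}=\{1,2,3\}$. By \textbf{G0}, the points $p_{23},p_{13},p_{12}$ and one general point on each plane form a basis. In the dual coordinates $x_1,x_2,x_3,y_1,y_2,y_3$ we have $\Pi_i=\{x_i=y_j=y_k=0\}$ and $D_{jk}=\{y_i=0\}$.
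The equation of $Z$ is then $cx_1x_2x_3$ plus an element of the ideal generated by the $x_iy_i$ and the $y_iy_j$ with $i\neq j$. By \textbf{G2}, $c\neq0$.

Locally on $X$, write $x_i=\varepsilon_i\xi_i$ and $y_i=\varepsilon_j\varepsilon_k\eta_i$, where $\varepsilon_i$ defines $E_i$ and $\eta_i$ defines $H_{jk}$. Dividing the equation of $Z$ by $\varepsilon_1\varepsilon_2\varepsilon_3$ gives $\xi_1\xi_2\xi_3\in(\eta_1,\eta_2,\eta_3)$. On the other hand $(x_i,y_j,y_k)=(\varepsilon_i)$, so $\xi_i,\eta_j,\eta_k$ have no common zero. Hence $\eta_1,\eta_2,\eta_3$ have no common zero.

For the second claim, $D_{ij}$ contains $\Pi_j$, while $D_{ik}$ and $D_{in}$ cut two distinct lines on $\Pi_j$ by \textbf{G0} and \textbf{G1}. So the equations of the three hyperplanes are independent and generate the ideal of $\Pi_i$. Therefore $H_{ij}+E_j$, $H_{ik}+E_k$ and $H_{in}+E_n$ have no common point.
\end{proof}

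Up to permutation, the extremal rays of $\Nef(S)$ are spanned by those of the following classes which involve at most $m$ indices:
$$l,\quad l-e_1,\quad 2l-e_1-e_2-e_3,\quad 2l-e_1-\dots-e_4,\quad 3l-2e_1-e_2-\dots-e_5.$$
The first two have basepoint free image under $\alpha$. The images of the other three can be written, respectively, as
\begin{gather*}
(H-E_i)+H_{jk}\quad\text{for }\{i,j,k\}=\{1,2,3\};\\
H_{12}+H_{34},\quad H_{13}+H_{24},\quad H_{14}+H_{23};\\
\Bigl(2H-\sum_{k\neq j}E_k\Bigr)+H_{1j}\quad\text{for }j=2,3,4.
\end{gather*}
We treat them in this order, so that the terms in brackets are known to be nef. In each case a curve of negative degree would lie in one of the empty intersections of Lemma \ref{triples}. So all these classes are nef.

The curves $C_j$ have classes $e_i$, $l-e_i-e_k$, $l-e_1$ (if $m=1$), or $2l-e_1-\dots-e_5$ (if $m=5$). Effectivity of the image is clear except in the last case. There, by \textbf{G1}, the five planes impose at most $6+5+4+3+2=20$ conditions on the $21$-dimensional space of quadratic forms, so they lie on a quadric. This proves \eqref{C}.

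\subsection{Six, seven and eight planes}
We use the classical Montesano complex of a net of quadrics. Let $R$ be a general three-dimensional space of quadratic forms on $\pr^3$, with base points $a_1,\dots,a_8$. By the Cayley--Bacharach theorem, $R$ is the space of all quadrics through any seven of them. Since $\dim\Gr(3,10)=21=\dim(\pr^3)^7$, any seven of the $a_i$ form a general $7$-tuple. Moreover $R$ contains no reducible quadric, as these have codimension $3$.

Let $G=\{Q=0\}\subset\pr^5$ be the Pl\"ucker quadric, with tautological subbundle $\ma U$, and let $\Pi_i=\pr(a_i\wedge\C^4)\subset G$ be the plane of lines through $a_i$. Then $p_{ij}=a_i\wedge a_j$, and these points are distinct. Condition \textbf{G0} holds because no three $a_i$ are collinear.
The points $p_{ij}\in\Pi_i$ are the projections of the $a_j$ from $a_i$. No three of them are collinear and no six lie on a conic, because each such condition involves at most seven of the base points. So \textbf{G1} holds.

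The determinant of the restriction map $R\otimes\ol_G\to\Sym^2\ma U^*$ is a section of $\ol_G(3)$, given by a cubic form $F$. Its zero scheme $M=\{F=Q=0\}$ parametrises the lines lying on some quadric of $R$, and it contains every $\Pi_i$.
The plane $\langle p_{ij},p_{ik},p_{jk}\rangle\subset G$ parametrises the lines in $\langle a_i,a_j,a_k\rangle$. A quadric of $R$ through a general such line would contain $\langle a_i,a_j,a_k\rangle$ and be reducible. Hence $\langle p_{ij},p_{ik},p_{jk}\rangle\not\subset M$.

We claim that $M$ has finitely many singular points. The pairs consisting of a line and a quadric surface containing it form a projective bundle over $G$. By Bertini's theorem, the pairs with quadric in $\pr(R)$ form a smooth threefold. It maps isomorphically onto $M$ away from the lines lying on two distinct quadrics of $R$. Such a line meets the base scheme of $R$ in length two, so it is one of the $p_{ij}$. This proves the claim.

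Now let $Z=\{F+\lambda Q=0\}$, with $\lambda$ a general linear form. By Bertini's theorem $Z$ is smooth outside $M$. At $p\in M$ its equation has differential $dF_p+\lambda(p)\,dQ_p$. This is non-zero if $M$ is smooth at $p$. At the finitely many other points it is non-zero for general $\lambda$, since $dQ_p\neq0$. So $Z$ is smooth, and \textbf{G2} holds because $Z\cap G=M$.

Thus $(Z;\Pi_1,\dots,\Pi_m)$ satisfies $(\star)$ for $m\in\{6,7,8\}$. However, the quadric $G$ gives a non-zero effective divisor $B\in|2H-E_1-\dots-E_6|$ on $Z_m$, and by Lemma \ref{quartic}
$$(-K_{Z_m})^3\cdot B=3\,(K_S^2)\,\bigl(-K_S\cdot(2l-e_1-\dots-e_6)\bigr)=0.$$
So $Z_m$ is not Fano. This completes the proof of Proposition \ref{main:star}.\qed

\begin{remark}
Six planes on a quadric are the analogue of six points on a conic. The step of \cite{Sec26} which fails in this example is Remark 4.8, according to which Cremona-like transformations preserve $(\star)$. The transformation centred at $\Pi_1,\Pi_2,\Pi_3$ turns $G$ into a hyperplane containing the images of $\Pi_4,\Pi_5,\Pi_6$, so \textbf{G0} is lost. Theorems \ref{main:fano} and \ref{main:cone} remain true as stated, by Sections \ref{sec:setup}--\ref{sec:existence}.
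\end{remark}

\begin{thebibliography}{DIO21}

\bibitem[Cas25]{Cas25} C.~Casagrande, \emph{Towards the classification of Fano $4$-folds with $b_2\geq7$}, arXiv:2508.21207.

\bibitem[DIO21]{DIO21} A.~Degtyarev, I.~Itenberg and J.~C.~Ottem, \emph{Planes in cubic fourfolds}, arXiv:2105.13951.

\bibitem[Dol12]{Dol12} I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem[DM19]{DM19} I.~Dolgachev and D.~Markushevich, \emph{Lagrangian tens of planes, Enriques surfaces and holomorphic symplectic fourfolds}, arXiv:1906.01445.

\bibitem[Har77]{Har77} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[Has00]{Has00} B.~Hassett, \emph{Special cubic fourfolds}, Compositio Math. \textbf{120} (2000), 1--23.

\bibitem[HK00]{HK00} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

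\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Laz09]{Laz09} R.~Laza, \emph{The moduli space of cubic fourfolds}, J. Algebraic Geom. \textbf{18} (2009), 511--545.

\bibitem[Mas26]{Mas26} Y.~Masamura, \emph{Fano blowups of Grassmannians along sub-Grassmannians}, arXiv:2611.19973.

\bibitem[Sec26]{Sec26} S.~A.~Secci, \emph{The blow-up of the cubic fourfold along eight planes is Fano}, arXiv:2610.25532, version of October 2026.

\end{thebibliography}

\end{document}
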